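\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hev}{\widehat{\mathrm{ev}}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\su}[1]{^{[#1]}}
\newcommand{\sw}[1]{_{(#1)}}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Bimodule herds through comatrix corings}
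\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Brzezi\'nski and Vercruysse that, over faithfully flat or split ring extensions, a progenerator is a bimodule herd precisely when it is a Galois comodule for a right, or equivalently a left, entwining structure. The shepherd is viewed as a lifting of the coaction of a comatrix coring. A cancellation lemma shows that the coproduct and counit of this coring restrict to the coefficients of the shepherd. Pure equalisers are not needed, and the coring, comodule and entwining axioms are all inherited from the comatrix coring.
\end{abstract}
\maketitle

\section{Introduction}

A set on which a group acts freely and transitively carries a ternary operation: it sends $(x,y,z)$ to the image of $x$ under the group element that moves $y$ to $z$. The group can be read off from this operation, and so can be left out of the definition. This leads to the {\em herds} of Pr\"ufer \cite{Pru} and Baer \cite{Bae}. In non-commutative geometry the operation becomes a map from an algebra to its tensor cube, and the object to be recovered is a Hopf algebra or a coring.

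Such maps appeared as the {\em quantum torsors} of Grunspan \cite{Gru}. Schauenburg \cite{Sch} obtained the Hopf algebra of a torsor by faithfully flat descent, and B\"ohm and Brzezi\'nski \cite{BohBrz} extended this to {\em pre-torsors} and Galois extensions by corings. Brzezi\'nski and Vercruysse replaced the algebra by a bimodule, and identified the resulting {\em bimodule herds} with Galois comodules for entwining structures \cite[Theorem~2.18]{BrzVer}. Versions for functors are developed in \cite{BohMen} and \cite{Bru}.

In \cite{Sch}, \cite{BohBrz} and \cite{BrzVer} the coalgebra or coring is an equaliser $C$ inside a tensor square. Its intended coproduct is shown to land in $C\ot C$ by proving that $C\ot C$ is again an equaliser. In \cite[Theorem~3.4]{Sch} this comes from the flatness of $C$. Over a non-commutative base it comes from a proof that the equaliser is pure; see \cite[Lemma~3.6]{BohBrz}, and \cite[Lemmas~2.14 and~2.15]{BrzVer}, where the faithfully flat and split cases are handled separately by contractible pairs. In addition, \cite[2.6--2.8]{BrzVer} builds a coring structure on the tensor square out of the herd.

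The aim of this note is to prove the theorem of Brzezi\'nski and Vercruysse without these steps. The tensor square is a comatrix coring in the sense of El Kaoutit and G\'omez-Torrecillas \cite{ElKGom} before any herd is given, so it is enough to restrict its coproduct and counit to $C$. This is done by cancelling the structure map of the herd from two of the herd axioms. The model is the familiar argument that the coefficients of a comodule over a field span a subcoalgebra; cf.\ \cite{Gre}. Two ingredients of the earlier proofs are kept. One is Schauenburg's descent datum with its module of invariants $C$ \cite[Lemma~3.3]{Sch}, in the bimodule form of \cite[Proposition~2.13]{BrzVer}. The other is the formula for a herd in terms of the translation map; see \cite{Sch}, \cite[Lemma~3.5]{BohBrz} and \cite[Example~2.11]{BrzVer}.

Section~\ref{se.herds} contains the definitions and rewrites the herd axioms in terms of the comatrix coring. In Section~\ref{se.galois} we prove the cancellation property, Lemma~\ref{lem.cancel}, and the one instance of descent that is needed, Lemma~\ref{lem.descent}. The main result, Theorem~\ref{thm.main}, follows from these. Apart from the Morita theorem on progenerators, the proof is self-contained.

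\subsection*{Notation}
Rings are associative and unital. We fix ring maps
$$
\alpha: R\to A, \qquad \beta: S\to B,
$$
along which scalars are restricted. A ring map $K\to L$ is {\em split} if it has a $K$-bimodule retraction. An unadorned $\ot$ is over $R$, an identity map is denoted by its object, and summation is implicit in Sweedler-type notation. Statements in \cite{BohBrz}, \cite{Brz} and \cite{BrzVer} are numbered as in the arXiv versions.

\section{Herds and the comatrix coring}\label{se.herds}
This section recalls the notions that enter the theorem and puts the herd axioms in the form used later.

\subsubsection*{Bimodule herds}
The following notions are those of \cite[Definitions~2.1 and~2.4]{BrzVer}.

\begin{definition}\label{def.herd}
Let $T$ be a $B$-$A$ bimodule. A {\em formal dual} of $T$ is an $A$-$B$ bimodule $\hT$ with an $A$-bimodule map $\ev:\hT\ot_S T\to A$ and a $B$-bimodule map $\hev: T\ot\hT\to B$ such that, for $x,y\in T$ and $\hx,\hy\in\hT$,
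$$
\hev(x\ot\hx)\,y = x\,\ev(\hx\ot_S y), \qquad \hx\,\hev(x\ot\hy)=\ev(\hx\ot_S x)\,\hy .
$$
The bimodule $T$ is a {\em herd} if it has a formal dual $\hT$ (the {\em pen}) and an $S$-$R$ bimodule map $\gamma: T\to T\ot\hT\ot_S T$ (the {\em shepherd}) such that
\begin{gather*}
(\hev\ot_S T)\gamma(x)=1_B\ot_S x, \qquad (T\ot\ev)\gamma(x)=x\ot 1_A,\\
(\gamma\ot\hT\ot_S T)\gamma=(T\ot\hT\ot_S\gamma)\gamma .
\end{gather*}
A herd is {\em tame} if $\ev$ and $\hev$ are onto and $T$ is faithfully flat over $R$ and over $S$.
\end{definition}

From now on $T$ is a finitely generated projective right $A$-module and $B=\End_A(T)$. We put $T^*=\Hom_A(T,A)$ and fix a dual basis $e_i\in T$, $f_i\in T^*$. The {\em standard} formal dual is $T^*$, with $\ev(f\ot_S x)=f(x)$ and $\hev(x\ot f)=xf(-)$.

\subsubsection*{Entwining structures and Galois comodules}
Let $(C,\Delta_C,\eps_C)$ be an $R$-coring, and let $\mu$ be the product of $A$. A {\em right entwining} is an $R$-bimodule map $\psi: C\ot A\to A\ot C$ such that
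\begin{align*}
\psi(C\ot\mu)&=(\mu\ot C)(A\ot\psi)(\psi\ot A), & \psi(c\ot 1)&=1\ot c,\\
(A\ot\Delta_C)\psi&=(\psi\ot C)(C\ot\psi)(\Delta_C\ot A), & (A\ot\eps_C)\psi&=\eps_C\ot A .
\end{align*}
The first line says that $(a\ot c)a'=a\psi(c\ot a')$ is a right $A$-action. The second says that $A\ot\Delta_C$ and $A\ot\eps_C$ are right $A$-linear, where $(A\ot C)\ot_A(A\ot C)$ is identified with $A\ot C\ot C$. So a right entwining is the same as an $A$-coring structure on $A\ot C$ that extends its $A$-$R$ bimodule structure and has coproduct $A\ot\Delta_C$ and counit $A\ot\eps_C$. This rewording is due to Takeuchi; see \cite[Proposition~2.2]{Brz}.

Suppose that $T$ is a right comodule of an $A$-coring $\cE$, with coaction $\rho$. We write $S=\End^{\cE}(T)$ if $\beta$ maps $S$ isomorphically onto the ring of colinear endomorphisms of $T$. In this case $T$ is a {\em Galois comodule} if
$$
\can: T^*\ot_S T\to\cE,\qquad f\ot_S x\mapsto (f\ot_A\cE)\rho(x),
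$$
is bijective. Left entwinings and left Galois comodules are the corresponding notions over the opposite rings.

\subsubsection*{The comatrix coring}
The isomorphism $T\ot_A T^*\cong B$ takes $\sum_i e_i\ot_A f_i$ to $1_B$. Put $\cC=T^*\ot_S T$ and
$$
\varrho: T\to T\ot_A\cC, \qquad x\mapsto \sum_i e_i\ot_A f_i\ot_S x .
$$
Under $T\ot_A\cC\cong B\ot_S T$ this is $x\mapsto 1_B\ot_S x$, so it is $S$-$A$ bilinear. The maps $\Delta=T^*\ot_S\varrho$ and $\eps=\ev$ make $\cC$ an $A$-coring, the {\em comatrix coring} of \cite[Section~2]{ElKGom}, and $\varrho$ makes $T$ a right $\cC$-comodule. Indeed, either side of each coassociativity law inserts $\sum_i e_i\ot_A f_i$ twice, and the counit laws are the dual basis identities
\begin{equation}\label{eq.basis}
\sum_i e_if_i(x)=x, \qquad \sum_i f(e_i)f_i=f .
\end{equation}

\begin{lemma}\label{lem.axioms}
$T$ is a herd if and only if there is an $S$-$R$ bimodule map $\gamma: T\to T\ot\cC$, $x\mapsto x\su0\ot x\su1$, such that
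\begin{align}
x\su0\ot_A x\su1&=\varrho(x), \tag{H1}\label{H1}\\
x\su0\ot \eps(x\su1)&=x\ot 1_A, \tag{H2}\label{H2}\\
x\su0\ot \delta(x\su1)&=\gamma(x\su0)\ot x\su1, \tag{H3}\label{H3}
\end{align}
where $\delta=T^*\ot_S\gamma:\cC\to\cC\ot\cC$.
\end{lemma}
\begin{proof}
These are the three shepherd axioms for the standard pen. For any other pen $\hT$, the $R$-$S$ bimodule map $\lambda:\hT\to T^*$, $\hx\mapsto\ev(\hx\ot_S-)$, satisfies $\ev(\hx\ot_S x)=\lambda(\hx)(x)$ and $\hev(x\ot\hx)=x\lambda(\hx)(-)$. Hence $T\ot\lambda\ot_S T$ carries a shepherd with pen $\hT$ to one with pen $T^*$.
\end{proof}

\subsubsection*{Pure extensions}
Call $\alpha$ {\em pure} if $N\to A\ot N$, $n\mapsto 1\ot n$, is injective for every left $R$-module $N$. A split extension is pure. So is $\alpha$ when $A$ is a faithfully flat right $R$-module, because multiplication splits this map once $A\ot-$ has been applied. Likewise, call $\beta$ {\em pure} if $N\to N\ot_S B$ is injective for every right $S$-module $N$. This holds if $\beta$ is split or $B$ is a faithfully flat left $S$-module.

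\begin{lemma}\label{lem.galois}
If $\beta$ is pure, then $(T,\varrho)$ is a Galois comodule of $\cC$ with $S=\End^\cC(T)$.
\end{lemma}
\begin{proof}
The map $\beta$ is injective by purity, and its image consists of colinear maps. If $b\in B$ is colinear, then $b\ot_S x=1\ot_S bx$ for all $x\in T$. Taking $x=e_i$, tensoring with $f_i$ and summing gives $b\ot_S1=1\ot_S b$ in $B\ot_S B$. Thus $b\ot_S 1$ vanishes in $(B/\beta(S))\ot_S B$, and $b\in\beta(S)$ by purity. The map $\can$ is the identity, by \eqref{eq.basis}.
\end{proof}

\section{Herds and Galois comodules}\label{se.galois}
In this section a shepherd is shown to cut out an $R$-coring inside $\cC$, and the main theorem is deduced.

\subsubsection*{The coefficients of a shepherd}
Let $\gamma$ be as in Lemma~\ref{lem.axioms}. Define an $A$-$R$ bimodule map
$$
\theta=(\eps\ot\cC)\delta:\cC\to A\ot\cC,\qquad f\ot_S x\mapsto f(x\su0)\ot x\su1,
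$$
and an $R$-subbimodule of $\cC$,
$$
C=\{c\in\cC \mid \theta(c)=1\ot c\}.
$$
The first lemma says that $\gamma$ can be cancelled, provided one restricts to $C$.

\begin{lemma}\label{lem.cancel}
Assume that $\alpha$ is pure. Let $h:\cC\to N$ be a left $R$-module map and $N'\subseteq N$ a submodule. If $x\su0\ot h(x\su1)$ lies in the image of $T\ot N'$ for all $x\in T$, then $h(C)\subseteq N'$.
\end{lemma}
\begin{proof}
Let $\bar h:\cC\to N/N'$ be the induced map, so that $x\su0\ot\bar h(x\su1)=0$. Applying any $f\in T^*$ to the first factor gives $(A\ot\bar h)\theta=0$. For $c\in C$ this reads $1\ot\bar h(c)=0$, whence $\bar h(c)=0$.
\end{proof}

\begin{lemma}\label{lem.descent}
Assume that $A$ is a faithfully flat right $R$-module or that $\alpha$ is split. Then every $\gamma(x)$ can be written with all the $x\su1$ in $C$, and the multiplication map $A\ot C\to\cC$ is bijective.
\end{lemma}
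\begin{proof}
Put $d(c)=\theta(c)-1\ot c$, so that $C=\ker d$. Applying $T\ot\eps\ot\cC$ to \eqref{H3} and using \eqref{H2} gives
\begin{equation}\label{eq.d}
x\su0\ot d(x\su1)=0 \quad\text{in } T\ot A\ot\cC .
\end{equation}
We claim that $\gamma(x)$ lies in the image of $T\ot C$, and that $A\ot C\to A\ot\cC$ is injective. If $A$ is flat over $R$, then so is $T$, and the claim is immediate from \eqref{eq.d}. If $\pi:A\to R$ splits $\alpha$, consider the left $R$-linear map $p=(\pi\ot\cC)\theta:\cC\to\cC$, which is the identity on $C$. Applying the maps $\pi f$, $f\in T^*$, to the first factor of \eqref{eq.d} gives $dp=0$, so $p$ is a projection onto $C$. Applying $\pi$ to the middle factor gives $\gamma(x)=x\su0\ot p(x\su1)$. The claim follows in this case too.

We may therefore view $\theta$ as a map $\cC\to A\ot C$. It is inverse to multiplication: $f(x\su0)x\su1=f\ot_S x$ by \eqref{H1} and \eqref{eq.basis}, and $\theta(ac)=a\ot c$ for $a\in A$, $c\in C$.
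\end{proof}

\begin{proposition}\label{prop.entw}
Under the assumption of Lemma~\ref{lem.descent}, $C$ is an $R$-coring, and there is a right entwining for which $A\ot C\cong\cC$ as $A$-corings.
\end{proposition}
\begin{proof}
Iterating the isomorphism $A\ot C\cong\cC$ gives $A\ot C^{\ot n}\cong\cC^{\ot_A n}$. As $\alpha$ is pure, the natural maps $C^{\ot n}\to\cC^{\ot_A n}$ are injective, including $R\to A$ for $n=0$. We treat them as inclusions.

By \eqref{H1}, $\delta$ followed by the projection $\cC\ot\cC\to\cC\ot_A\cC$ is $\Delta$. Hence \eqref{H2} and \eqref{H3} give
$$
x\su0\ot\eps(x\su1)=x\ot 1_A,\qquad
x\su0\ot\Delta(x\su1)=x^{[0][0]}\ot\big(x^{[0][1]}\ot_A x\su1\big).
$$
The right-hand sides lie in the images of $T\ot R$ and, by Lemma~\ref{lem.descent}, of $T\ot(C\ot C)$. Lemma~\ref{lem.cancel}, with $h=\eps$ and $h=\Delta$, now yields
$$
\eps(C)\subseteq R,\qquad \Delta(C)\subseteq C\ot C .
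$$
The restrictions $\eps_C$ and $\Delta_C$ satisfy the coring axioms because $\eps$ and $\Delta$ do. By left $A$-linearity, the isomorphism $\cC\cong A\ot C$ turns $\Delta$ and $\eps$ into $A\ot\Delta_C$ and $A\ot\eps_C$. As recalled in Section~\ref{se.herds}, such a coring structure on $A\ot C$ is a right entwining, here $\psi(c\ot a)=\theta(ca)$.
\end{proof}

\subsubsection*{The equivalence}
We can now prove \cite[Theorem~2.18]{BrzVer}.

\begin{theorem}\label{thm.main}
Let $T$ be a progenerator of right $A$-modules and $B=\End_A(T)$. Suppose that one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $A$ is faithfully flat as a right $R$-module and $B$ as a left $S$-module;
\item both $\alpha$ and $\beta$ are split.
\end{enumerate}
Then these conditions are equivalent:
\begin{enumerate}[\upshape(a)]
\item $T$ is a bimodule herd.
\item For some $R$-coring $C$ and right entwining $\psi: C\ot_R A\to A\ot_R C$, $T$ is a right Galois comodule of $A\ot_R C$ with $S=\End^{A\ot_R C}(T)$.
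\item For some $S$-coring $D$ and left entwining $\varphi: B\ot_S D\to D\ot_S B$, $T$ is a left Galois comodule of $D\ot_S B$ with $R=\End^{D\ot_S B}(T)$.
\end{enumerate}
In case {\upshape(i)} they are also equivalent to $T$ being a tame herd.
\end{theorem}
\begin{proof}
(a) $\Rightarrow$ (b) By Lemma~\ref{lem.galois}, $T$ is a Galois comodule of $\cC$ with endomorphism ring $S$. By Lemma~\ref{lem.axioms} and Proposition~\ref{prop.entw}, $\cC$ is isomorphic to the coring of a right entwining.

(b) $\Rightarrow$ (a) The given coaction is an $S$-$R$ bilinear $C$-coaction
$$
\rho: T\to T\ot_A(A\ot C)=T\ot C,\qquad x\mapsto x\sw0\ot x\sw1,
$$
and $\can(f\ot_S x)=f(x\sw0)\ot x\sw1$. The translation map $\tau: C\to\cC$, $c\mapsto\can^{-1}(1\ot c)$, is $R$-bilinear, so $\gamma=(T\ot\tau)\rho$ is $S$-$R$ bilinear. The bijection $T\ot_A\can$ sends both sides of \eqref{H1} to $\rho(x)$, so \eqref{H1} holds. The counitality and coassociativity of $\rho$ give
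$$
\eps=(A\ot\eps_C)\,\can,\qquad (\can\ot C)(T^*\ot_S\rho)=(A\ot\Delta_C)\,\can .
$$
Evaluating at $\tau(c)$ we get $\eps\tau=\alpha\eps_C$ and $(T^*\ot_S\rho)\tau=(\tau\ot C)\Delta_C$, that is,
\begin{equation}\label{eq.tau}
\eps\tau=\alpha\eps_C \quad\text{and, after applying } \cC\ot\tau, \quad \delta\tau=(\tau\ot\tau)\Delta_C .
\end{equation}
The first equality gives \eqref{H2}. By the second, both sides of \eqref{H3} equal $x\sw0\ot\tau(x\sw1)\ot\tau(x\sw2)$.

(a) $\Leftrightarrow$ (c) By the Morita theorem, $T$ is a progenerator of left $B$-modules with endomorphism ring $A$, acting on the right. Pass to opposite rings and exchange $\alpha$ with $\beta$. This preserves the hypotheses and Definition~\ref{def.herd}, and it turns (c) into (b).

Finally, assume (i). By Lemma~\ref{lem.axioms} the pen may be taken to be $T^*$, and then $\ev$ and $\hev$ are onto because $T$ is a progenerator. The functors $T\ot_R-\cong T\ot_A(A\ot_R-)$ and $-\ot_S T\cong(-\ot_S B)\ot_B T$ are composites of faithful exact functors. So the herd is tame.
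\end{proof}

\begin{remark}
In \cite{BrzVer} the word ``tame'' appears in parentheses in statement (a). It can apply only to case (i). For example, take $R=\mathbb{Z}$ and $A=B=S=T=\mathbb{Z}\times\mathbb{Z}/2\mathbb{Z}$, with $\beta$ the identity. Then (ii) holds, $\cC=A$, and $\gamma(x)=x\ot1$ is a shepherd, but $T$ is not flat over $R$.
\end{remark}

\begin{remark}
The proof of (a) $\Leftrightarrow$ (b) uses less than is assumed. It suffices that $T$ be finitely generated and projective over $A$, that $\beta$ be pure, and that $\alpha$ be as in Lemma~\ref{lem.descent}. In particular, Theorem~\ref{thm.main} remains true, apart from its last sentence, if one of the two extensions is split and the other is faithfully flat on the side named in (i).
\end{remark}

\begin{remark}
The two constructions are mutually inverse, which recovers the bijection of \cite[Remark~2.19]{BrzVer}. If one starts with $\gamma$, then $\tau$ is the inclusion of $C$. Since $T\ot C\cong T\ot_A\cC$, the coaction $\varrho$ has only one lifting through $T\ot C$, and so $(T\ot\tau)\rho=\gamma$. If one starts with a coring $C_0$ as in (b), then $\theta=(A\ot\tau)\,\can$, so $\tau(C_0)\subseteq C$. The reverse inclusion is Lemma~\ref{lem.cancel} with $h$ the identity, and $\tau$ is injective by purity. By \eqref{eq.tau}, $\tau:C_0\to C$ is an isomorphism of corings. It respects the entwinings and the coactions, because $\can$ is right $A$-linear and $(T\ot_A\can)\varrho=\rho$.
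\end{remark}

\end{document}
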